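\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{cexa}[subsection]{Counter-example}
\newcommand{\E}{\mathscr E}
\newcommand{\Os}{\mathscr O}
\newcommand{\hr}[1]{\mathscr H(#1)}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theequation}{\alph{equation}}

\title[Loci of validity without equidimensionality]{Loci of validity in families
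of Berkovich spaces, without equidimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducros has shown that the loci where a morphism of Berkovich spaces is flat with
geometrically reduced, geometrically normal or $S_m$ fibers are Zariski-open,
provided the morphism is equidimensional. We remove this assumption, for $S_m$
even in the case of an arbitrary coherent sheaf. We prove that the locus defined
by flatness, $S_m$ and geometric $R_n$ is Zariski-open for all morphisms if and
only if $m\geq\min(n+1,2)$.

We then prove that the configuration of the local geometric irreducible and
embedded components of the fibers varies constructibly, that the locus where the
fibers have a prescribed formal singularity is locally closed, and that in
characteristic zero having rational singularities is a Zariski-open condition in
flat families.
\end{abstract}

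\maketitle
\setcounter{section}{-1}

\section{Introduction}

The subject of this article is the way in which the local structure of the fibers
of an analytic map depends on the point. We fix a complete non-Archimedean field
$k$, possibly trivially valued, a morphism $\phi\colon Y\to X$ of $k$-analytic
spaces in the sense of Berkovich, and a coherent sheaf $\E$ on $Y$. The spaces
need not be good, strict or separated. A property holds \emph{fiberwise} at $y$ if
it holds at $y$ on $Y_{\phi(y)}$.

\subsection{The problem}
The main theorem of Ducros's memoir on this question
\cite[Thm.~10.7.2]{duc18} says that the classical properties of commutative
algebra have locally constructible loci of fiberwise validity. Most of these loci
become Zariski-open once intersected with the flat locus. But for $S_m$, geometric
$R_n$, geometric reducedness and geometric normality, Zariski-openness is only
obtained when $\supp\E$, respectively $Y$, has pure relative dimension over $X$.

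In \cite[Rem.~10.7.3]{duc18}, Ducros expects that this is not optimal. He notes
that for schemes the assumption is useless for reducedness, for normality, and
for $S_m$ when $\E=\Os_Y$, whereas it is needed for $R_1$. He also proposes to
study the variation of the local geometric irreducible and embedded components of
the fibers. We settle both questions.

\subsection{Our results}
The first one is the optimal form of the openness statement
(Theorem~\ref{main}).

\medskip\noindent\textbf{Theorem A.}
\emph{The set of points at which $\E$ is $X$-flat and fiberwise $S_m$ is
Zariski-open. If $m\geq\min(n+1,2)$, so is the set of points at which $Y$ is
$X$-flat, fiberwise $S_m$ and fiberwise geometrically $R_n$; this includes
geometric reducedness and geometric normality. For every other pair $(n,m)$ there
is a counter-example over $k$.}
\medskip

The others enlarge the list of properties covered by Ducros's theorem. A geometric
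point $\bar y$ of $Y$ is a rational point of its geometric fiber. We denote by
$R_{\bar y}$ the completed local ring of that fiber at $\bar y$, and by
$M_{\bar y}$ the $R_{\bar y}$-module induced by $\E$.

\medskip\noindent\textbf{Theorem B} (Theorem~\ref{components})\textbf{.}
\emph{The number of associated primes of $M_{\bar y}$, their multiplicities, and
the dimensions of the corresponding components and of all their intersections are
locally constructible functions of $y$.}

\medskip\noindent\textbf{Theorem C} (Theorem~\ref{iso})\textbf{.}
\emph{If $Y$ is quasi-compact, there is an integer $N$ such that two algebras
$R_{\bar y}$ and $R_{\bar y'}$ over the same field are isomorphic as soon as they
are so modulo $\m^N$. For arbitrary $Y$, the locus where $R_{\bar y}$ is a
prescribed formal singularity defined over $k$ is locally closed for the Zariski
topology.}

\medskip\noindent\textbf{Theorem D} (Theorem~\ref{rational})\textbf{.}
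\emph{In characteristic zero, the locus where the fibers have rational
singularities is locally constructible, and its intersection with the flat locus
is Zariski-open.}
\medskip

Theorems A, B and C hold in every characteristic, and the singularities in
Theorem~C need not be isolated.

\subsection{About our proofs}
For Theorem A we work with the difference between the dimension and the codepth of
$\E$ on the fibers. It is lower semi-continuous on the flat locus, and each of our
conditions amounts to upper bounds on the fiber dimensions of closed sets built
from it.

For the other theorems, Taylor expansion turns the $R_{\bar y}$ into
specializations of one quotient of $\Os(Y)\ps{t}$, when $Y$ is affinoid. A
construction carried out on a geometric generic germ cannot be specialized as it
stands, since it may involve infinitely many denominators and algebraic
extensions. We therefore work in a smaller ring of power series, which is
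excellent and henselian, and whose elements can all be specialized.

\subsection{About previous results}
The scheme-theoretic model of Theorem A is \cite[12.1.1, 12.1.6]{ega}; note that
for a general sheaf, 12.1.1(iv) concerns $S_m$ together with equidimensionality at
the point. Kiehl \cite{kie68} studied loci of this kind for rigid points. Using
the dimensions of the depth loci is an idea from complex geometry, which goes back
to Scheja \cite{sch} and was applied by B\u{a}nic\u{a} \cite{ban} to reduced and
normal fibers. Many other properties of the fibers of complex analytic maps are
treated by Bingener and Flenner \cite{bf}.

Our Taylor expansions are a formal version of Kiehl's use of the diagonal
\cite{kie67}, \cite[10.2]{duc18}; formal families of this kind are also studied in
\cite{gp}. The rings of Section~\ref{s-spec} are a variant of the rings of
Eisenstein power series, see \cite{bcr}. Theorem~\ref{approx}, which is a tool
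here, is a version for a noetherian ring of parameters of the uniform
approximation theorems of Denef and Lipshitz \cite[\S8]{dl}. The isosingular loci
of a single space were studied by Ephraim \cite{eph} in complex geometry, and by
Chiu and Hauser \cite{ch} for varieties. Theorem D is the analogue of a theorem of
Elkik \cite{elk}, and uses Murayama's extension \cite{mur} of her deformation
theorem.

\section{Background material}

We use the terminology of \cite{duc18}. This section lists the results on which
most of the article relies.

\subsection{Conventions}
If $T$ is Zariski-closed and $y\notin T$, we set $\dim_yT=-\infty$. A finite
module $M$ is $S_m$ if $\depth M_\p\geq\min(m,\dim M_\p)$ for every $\p$ in its
support. On an affinoid space, the algebraic properties under consideration can be
read on the spectrum of its algebra \cite[Lemma~2.4.6]{duc18}. The
\emph{associated components} of a coherent sheaf are the irreducible components of
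its support and its embedded components \cite{duc21}. On an affinoid space they
are the zero loci of the associated primes, and our conditions on them can be
tested on any affinoid domain containing the point.

Zariski-openness and local constructibility are G-local
\cite[1.3.19, Prop.~10.1.12]{duc18}. In proving them we may thus assume that $Y$
and $X$ are affinoid.

\subsection{Flatness and fibers}\label{facts}
We shall use the following facts. Numbers without a reference point to
\cite{duc18}.
\begin{enumerate}
\item The $X$-flat locus of $\E$ is Zariski-open (Thm.~10.3.2), and so is the
locus where $\E$ is $X$-flat and fiberwise free (Thm.~10.5.6).
\item If $T\subset Y$ is Zariski-closed, $y\mapsto\dim_yT_{\phi(y)}$ is upper
semi-continuous for the Zariski topology \cite[Thm.~4.9]{duc07}.
\item Let $0\to\mathscr K\to\mathscr F_{j-1}\to\dots\to\mathscr F_0\to\E\to0$ be
exact. If $\E$ and the $\mathscr F_l$ are $X$-flat at $y$, then so is
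$\mathscr K$, and the sequence is fiberwise exact at $y$ (Prop.~4.5.7(3)).
\item The locus where $Y$ is $X$-flat and fiberwise geometrically regular is
Zariski-open. The locus where $Y$ is fiberwise geometrically normal is locally
constructible (Thm.~5.3.4 and Thm.~10.7.2).
\item Let $\Sigma$ be the set of points at which $Y$ is not fiberwise
geometrically regular. Each $\Sigma_x$ is Zariski-closed in $Y_x$, and $Y_x$ is
geometrically $R_n$ at $y$ if and only if $\mathrm{codim}_y(\Sigma_x,Y_x)>n$
(Lemma~10.7.1(3), over a perfect extension).
\end{enumerate}

\subsection{Commutative algebra}\label{algebra}
We shall also need the following.
\begin{enumerate}
\item Let $S$ be an excellent henselian local ring. Every solution in $\widehat S$
of a finite system of polynomial equations over $S$ can be approximated to any
order by solutions in $S$ (Popescu \cite{pop}).
\item Let $A\subset A'$ be domains, with $A'$ integral over a finitely generated
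$A$-subalgebra. There is $a\neq0$ in $A$ such that every homomorphism from $A$ to
an algebraically closed field that does not kill $a$ extends to $A'$
\cite[Prop.~5.23 and Ch.~5, Ex.~2]{am}.
\item Let $A$ be noetherian, and choose for each prime $\p$ a non-empty open
subset $U_\p$ of $\spec A/\p$. By noetherian induction, finitely many $U_\p$ cover
$\spec A$.
\end{enumerate}

\section{The analytic depth}

We attach three sequences of subsets of $Y$ to the sheaf $\E$. We first express
$S_m$ and the associated components in terms of them, and then show that they are
closed in the flat locus.

\subsection{Notation}
For $y\in\supp\E$ with image $x$ in $X$, we set
\[d(y)=\dim_y\E_{Y_x},\qquad \delta(y)=d(y)-\mathrm{codepth}_y\,\E_{Y_x},\]
and we call $\delta(y)$ the fiberwise \emph{analytic depth}. For $i\geq 0$ we set
\[D_i=\{y\in\supp\E,\ d(y)\geq i\},\qquad
P_i=\{y\in\supp\E,\ \delta(y)\leq i\}.\]

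\subsection{The affinoid case}\label{affinoid}
Assume that $Y$ and $X$ are affinoid. Let $x\in X$, and let $M$ be the module of
sections of $\E_{Y_x}$. For a prime $\p$ of $\Os(Y_x)$, let $e(\p)$ be the
$\hr x$-analytic dimension of its zero locus. If $\mathfrak q\subset\p$, the
height of $\p/\mathfrak q$ is $e(\mathfrak q)-e(\p)$ \cite[1.5.16]{duc18}. Hence
for $y$ lying over $\p\in\supp M$ we have
\begin{equation}\label{eq-depth}
d(y)=e(\p)+\dim M_\p,\qquad \delta(y)=e(\p)+\depth M_\p.
\end{equation}
We also write $d(\p)$ and $\delta(\p)$ for these integers.

Choose a closed $X$-immersion of $Y$ into $\Delta\times_kX$, where $\Delta$ is a
compact polydisc whose dimension $N$ is as large as we wish. Pushing $\E$ forward
changes neither $d$ and $\delta$, nor flatness at the points of $Y$
\cite[Lemma~4.1.15]{duc18}. When $Y=\Delta\times_kX$, the ring $\Os(Y_x)_\p$ is
regular of dimension $N-e(\p)$, and the Auslander--Buchsbaum formula gives
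\begin{equation}\label{eq-pd}
\delta(\p)=N-\mathrm{proj.dim}\,M_\p.
\end{equation}
In particular, for arbitrary $Y$ and $X$, the set $P_{i,x}$ is Zariski-closed in
$Y_x$. We may thus set
\[C_i=\{y\in Y,\ \dim_yP_{i,\phi(y)}\geq i\}.\]

\begin{lemm}\label{criterion}
Let $y$ be a point of $Y$ and let $x$ be its image in $X$.
\begin{enumerate}
\item The set $C_{i,x}$ is the union of the $i$-dimensional associated components
of $\E_{Y_x}$.
\item The sheaf $\E$ is fiberwise $S_m$ at $y$ if and only if
\[\dim_y(P_i\cap D_{i+1})_x\leq i-m\quad\text{for all }i\geq0.\]
\end{enumerate}
\end{lemm}

\begin{proof}
We may use the setting of \ref{affinoid}. The dimension at $y$ of a Zariski-closed
subset $T$ of $Y_x$ is the supremum of the $e(\p)$, for $\p$ a prime whose zero
locus contains $y$ and is contained in $T$.

By \eqref{eq-depth} we have $e(\p)\leq\delta(\p)$, with equality exactly when $\p$
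is associated to $M$. So $\dim P_{i,x}\leq i$, and the $i$-dimensional irreducible
components of $P_{i,x}$ are the $i$-dimensional associated components. This proves
(1).

Let $\p$ now run through the primes of $\supp M$ whose zero locus contains $y$. By
\eqref{eq-depth}, the property $S_m$ at $y$ means that for all such $\p$,
\[\delta(\p)<d(\p)\ \Longrightarrow\ e(\p)\leq\delta(\p)-m.\]
If this holds and $\delta(\p)\leq i<d(\p)$, then $e(\p)\leq i-m$, whence the
inequalities of (2). For the converse, use the inequality of index $i=\delta(\p)$.
\end{proof}

\subsection{}\label{along}
Let $U$ be the $X$-flat locus of $\E$. We say that $T\subset Y$ is \emph{closed
along $U$} if its fibers are Zariski-closed and $U\setminus T$ is Zariski-open
\emph{in $Y$}. This notion is stable under finite intersections.

If $T$ is closed along $U$, then $T^+=T\cup(Y\setminus U)$ is Zariski-closed in
$Y$ and coincides with $T$ on the open set $U$. Applying \ref{facts}(2) to $T^+$,
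we see that for every $c\in\mathbf Z$ the set
\[\{y\in U,\ \dim_yT_{\phi(y)}\leq c\}\]
is Zariski-open in $Y$.

\begin{prop}\label{closed}
The sets $D_i$, $P_i$ and $C_i$ are closed along $U$.
\end{prop}

\begin{proof}
For $D_i$ this is \ref{facts}(2). The case of $C_i$ follows from that of $P_i$ by
\ref{along}.

To handle $P_i$, we may assume that $X$ is affinoid and that $Y=\Delta\times_kX$
with $N>i$. Set $j=N-i-1$ and choose an exact sequence
\[0\to\mathscr K\to\mathscr F_{j-1}\to\dots\to\mathscr F_0\to\E\to0\]
with the $\mathscr F_l$ free of finite rank (if $j=0$, then $\mathscr K=\E$). The
$\mathscr F_l$ are $X$-flat because $Y$ is. Let $y\in U$. By \ref{facts}(3),
$\mathscr K$ is $X$-flat at $y$ and the sequence is fiberwise exact at $y$. By
\eqref{eq-pd}, we have $y\notin P_i$ if and only if $\E$ has fiberwise projective
dimension $\leq j$ at $y$, that is, if and only if $\mathscr K$ is fiberwise free
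at $y$. Thus $U\setminus P_i$ is the intersection of $U$ with the locus where
$\mathscr K$ is $X$-flat and fiberwise free. It is Zariski-open by \ref{facts}(1).
\end{proof}

\section{The main theorem}

We now prove Theorem A together with two related openness statements. We then give
the counter-examples for the remaining pairs $(n,m)$, and two consequences. The
set $\Sigma$ is that of \ref{facts}(5).

\begin{theo}\label{main}
Let $Y\to X$ be a morphism of $k$-analytic spaces, let $\E$ be a coherent sheaf on
$Y$, and let $m$ and $n$ be non-negative integers. Each of the following
conditions on a point $y$, with image $x$, defines a Zariski-open subset of $Y$.
\begin{enumerate}
\item The sheaf $\E$ is $X$-flat and fiberwise $S_m$ at $y$.
\item The sheaf $\E$ is $X$-flat at $y$, and $y$ lies on no $n$-dimensional
associated component of $\E_{Y_x}$.
\item The space $Y$ is $X$-flat at $y$, and $\dim_y(T\cap\Sigma_x)<\dim T-n$ for
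every associated component $T$ of $Y_x$ containing $y$.
\item \textup{(}For $m\geq\min(n+1,2)$.\textup{)} The space $Y$ is $X$-flat,
fiberwise $S_m$ and fiberwise geometrically $R_n$ at $y$.
\item The space $Y$ is $X$-flat and fiberwise geometrically reduced
\textup{(}resp.\ geometrically normal\textup{)} at $y$.
\end{enumerate}
If $m<\min(n+1,2)$, there is a flat morphism to $\mathbf A_k^{1,\mathrm{an}}$ for
which the condition in \textup{(4)} does not define an open set.
\end{theo}

\begin{proof}
We may assume that $Y$ and $X$ are affinoid. Then $D_i$ and $C_i$ are empty for
large $i$.

By Lemma~\ref{criterion}(2), the set defined by (1) is the intersection of the
sets
\[\{y\in U,\ \dim_y(P_i\cap D_{i+1})_{\phi(y)}\leq i-m\}.\]
They are Zariski-open by Proposition~\ref{closed} and \ref{along}, and almost all
of them are equal to $U$. The set defined by (2) is $U\setminus C_n$.

From now on we take $\E=\Os_Y$. The set $\Sigma$ is closed along $U$ by
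\ref{facts}(4) and (5). By Lemma~\ref{criterion}(1), condition (3) says that
$y\in U$ and that
\[\dim_y(C_i\cap\Sigma)_x\leq i-n-1\quad\text{for all }i.\]
It is therefore Zariski-open for the same reason.

We claim that (4) is the conjunction of (1) and (3). Let $y$ satisfy (1). As
$m\geq1$, the associated components of $Y_x$ through $y$ are its irreducible
components through $y$. If $n=0$, both (3) and geometric $R_0$ say that none of
them is contained in $\Sigma_x$. If $n\geq 1$, then $m\geq2$. A catenary $S_2$
local ring is equidimensional \cite[5.10.9]{ega}, so all components through $y$
have the same dimension. Both (3) and geometric $R_n$ then say that
$\dim_y\Sigma_x<\dim_yY_x-n$. This proves the claim.

Since $S_m$ is insensitive to ground field extension, (5) is (4) for
$(n,m)=(0,1)$ and $(1,2)$.

The remaining pairs are those with $m=0$, and those with $m=1$ and $n\geq1$. They
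are treated in \ref{cex0} and \ref{cex1}. We describe schemes there; flatness and
the fiberwise properties carry over to their analytifications
\cite[Prop.~4.2.4, Lemma~2.4.6]{duc18}.
\end{proof}

\begin{cexa}[$m=0$]\label{cex0}
Let $\lambda$ be the coordinate on the base, and consider the ideal
\[(v)\cap\bigl(u_1,\dots,u_{n+1},(v-\lambda)^2\bigr)
=\bigl(vu_1,\dots,vu_{n+1},v(v-\lambda)^2\bigr)\]
of $k[\lambda,u_1,\dots,u_{n+1},v]$. The quotient is torsion-free, hence flat,
over $k[\lambda]$. The fiber over $\lambda=0$ is an affine space of dimension
$n+1$ with an embedded point at the origin, so it is geometrically $R_n$. Along
the section $\{u=0,\ v=\lambda\}$, every other fiber has an isolated non-reduced
point, where it is not $R_0$. The locus in (4) thus meets this section only at the
origin, and is not open.
\end{cexa}

\begin{cexa}[$m=1$, $n\geq1$]\label{cex1}
In the affine space with coordinates $\lambda,a,b,u_1,\dots,u_n$, let $Z$ be the
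scheme-theoretic union of
\[H=\{a-b=\lambda\}\quad\text{and}\quad C=\{u=0,\ ab=0\}.\]
The scheme $H\cap C=\spec k[\lambda,b]/(b(b+\lambda))$ is flat over $k[\lambda]$.
The exact sequence
\[0\to\Os_Z\to\Os_H\oplus\Os_C\to\Os_{H\cap C}\to0\]
then shows that $Z$ is flat with geometrically reduced fibers. The fiber over
$\lambda=0$ is smooth outside the origin, where it has dimension $n+1$. It is
therefore $S_1$ and geometrically $R_n$. Along the section $\{a=b=0,\ u=0\}$,
every other fiber is locally a nodal curve, which is not $R_1$. Again the locus in
(4) meets the section only at the origin.
\end{cexa}

\begin{rema}
Even for large $m$, the support of an $S_m$ sheaf need not be locally
equidimensional. An example is the direct sum of the structure sheaves of two
linear spaces of dimensions $m$ and $m+1$ meeting at one point.
\end{rema}

\begin{coro}
If $\phi$ is proper, the set of points $x$ such that a given condition of
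Theorem~\textup{\ref{main}} holds at every point of $Y_x$ is Zariski-open in $X$.
\end{coro}

\begin{proof}
A proper morphism is closed for the Zariski topologies \cite[1.3.23]{duc18}.
\end{proof}

\begin{coro}
Let $y$ be a point of $Y$ and let $x$ be its image in $X$.
\begin{enumerate}
\item If $\E$ is $X$-flat and fiberwise $S_m$ at $y$, and if $\mathscr G$ is a
coherent sheaf on $X$ which is $S_m$ at $x$, then $\E\otimes\phi^*\mathscr G$ is
$S_m$ at $y$.
\item If $Y$ is $X$-flat and fiberwise geometrically reduced \textup{(}resp.\
geometrically normal\textup{)} at $y$, and if $X$ is reduced \textup{(}resp.\
normal\textup{)} at $x$, then so is $Y$ at $y$.
\end{enumerate}
\end{coro}

\begin{proof}
This is \cite[Thm.~11.3.3]{duc18} when the fiberwise assumption holds at all
points of $Y$. By Theorem~\ref{main}, it holds on an open neighborhood of $y$.
\end{proof}

\section{Specialization of formal power series}\label{s-spec}

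This section is purely algebraic. It provides the means of passing from a generic
formal germ to the neighboring ones.

\subsection{The rings $W_n$}\label{setting}
Let $A$ be a subring of an algebraically closed field $L$. Let $\mathscr A$ be the
set of $A$-subalgebras of $L$ that are integral over a finitely generated
$A$-subalgebra. It is filtered and its union is $L$. For $t=(t_1,\dots,t_n)$ we
set
\[W=W_n=\bigcup_{A'\in\mathscr A}A'\ps t\ \subset\ L\ps t.\]
This ring is stable under partial derivatives and $L$-linear changes of variables.

\begin{lemm}\label{W}
\begin{enumerate}
\item Let $I$ be an ideal of $W_n$ such that $(t)^j\subset I+(t_1,\dots,t_d)$.
Then $W_n/I$ is generated over $W_d$ by the monomials of degree $<j$.
\item The ring $W_n$ is an excellent henselian regular local ring with completion
$L\ps t$. In characteristic $p$, the monomials $t^\alpha$ with
$0\leq\alpha_i<p$ form a basis of $W_n$ over its subring of $p$-th powers.
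\end{enumerate}
\end{lemm}

\begin{proof}
Choose $f_1,\dots,f_r\in I$ such that
$(t)^j\subset(f_1,\dots,f_r,t_1,\dots,t_d)$. This inclusion holds in $A'\ps t$ for
all large $A'$. Every $g\in A'\ps t$ can then be written
\[g=\sum_lh_lf_l+\sum_{|\alpha|<j}a_\alpha t^\alpha+\sum_{i\leq d}t_ig_i\]
with $a_\alpha\in A'$ and $h_l,g_i\in A'\ps t$. We apply this to the $g_i$ and
iterate. The process converges in $A'\ps t$ and gives (1).

A series with non-zero constant term is invertible in some $A'\ps t$. So $W_n$ is
local with maximal ideal $(t)$, and $W_n/(t)^j=L[t]/(t)^j$. Let $f$ be a non-zero
element of $(t)$. After a linear change of variables, $f(0,\dots,0,t_n)\neq0$, and
$W_n/(f)$ is finite over $W_{n-1}$ by (1). By induction on $n$, the ring $W_n$ is
noetherian. Its completion is $L\ps t$, so it is regular. Given a monic polynomial
and a simple root of its reduction, Hensel's lemma applies in $A'\ps t$ for $A'$
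large enough. Hence $W_n$ is henselian.

In characteristic zero, the derivations $\partial/\partial t_i$ show that $W_n$ is
excellent, by the Jacobian criterion \cite[Thm.~102]{mat}. In characteristic $p$,
the assertion on the basis holds because $A'^{1/p}\in\mathscr A$ for every
$A'\in\mathscr A$. The Frobenius map of $W_n$ is thus finite, and $W_n$ is
excellent by Kunz's theorem \cite{kunz}.
\end{proof}

\subsection{Specializations}
A \emph{specialization} is a homomorphism $s\colon A'\to\Omega$, where
$A'\in\mathscr A$ and $\Omega$ is an algebraically closed field. It induces a map
$A'\ps t\to\Omega\ps t$. A finite diagram of finitely presented modules or schemes
over $W$ comes from some $A'\ps t$, and two such models become isomorphic when
$A'$ is enlarged \cite[\S8]{ega}. We indicate its base change to $\Omega\ps t$ by
a subscript $s$. For an ideal $I$, we denote by $I_s$ the ideal such that
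$(W/I)_s=\Omega\ps t/I_s$.

An assertion holds \emph{for almost all $s$} if there is $A'\in\mathscr A$ such
that it holds for every specialization defined on $A'$. For instance, a polynomial
identity between elements of $W$ remains true for almost all $s$. By
\ref{algebra}(2), for any given $A'$, every map $A\to\Omega$ whose kernel lies in
a suitable non-empty open subset of $\spec A$ extends to $A'$.

\subsection{Formal systems}
A \emph{formal system} over a ring $B$ is a finite family $F$ of elements of
$B[c]\ps{t,w}$, where $c=(c_1,\dots,c_\ell)$ and $w=(w_1,\dots,w_m)$. Let $s$ be a
homomorphism from $B$ to an algebraically closed field $\Omega$. A \emph{solution}
of $F_s$ consists of values $c_i\in\Omega$ and $w_j\in(t)\Omega\ps t$ at which
$F_s$ vanishes. Further unknowns ranging over all of $\Omega\ps t$ are allowed if
they occur polynomially, since one can write them as $c_i+w_j$.

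\begin{theo}\label{approx}
Let $F$ be a formal system over a noetherian ring $B$. There is an integer $N$
such that, for every $s$, the system $F_s$ has a solution as soon as it has one
modulo $(t)^N$. Consequently, there is a constructible subset $C$ of $\spec B$
such that $F_s$ has a solution if and only if $\ker s\in C$.
\end{theo}

\begin{proof}
Write the $w_j$ with indeterminate coefficients. The solutions modulo $(t)^N$ are
then the $\Omega$-points of a finitely generated $B$-algebra $B_N$. They exist if
and only if $\ker s$ lies in the image $C_N$ of $\spec B_N$, which is
constructible by Chevalley's theorem. So the second assertion follows from the
first. To prove the first, we may replace $B$ with $B[c]$ and assume that
$\ell=0$.

Let $\p\in\bigcap_NC_N$. The ring $\varinjlim B_N\otimes_B\kappa(\p)$ is non-zero,
so it maps to an algebraically closed field $L$. This gives a solution
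$\widehat w$ in $L\ps t$. We apply \ref{setting} to $A=B/\p\subset L$. In
$L\ps{t,w}$ we can write $F=\widehat H\cdot(w-\widehat w)$ for some matrix
$\widehat H$. By Lemma~\ref{W} and \ref{algebra}(1), applied to $W_{n+m}$, there
are $A'\in\mathscr A$, a matrix $H$ and a vector $G$ with entries in
$A'\ps{t,w}$ such that
\[F=H\cdot G,\qquad G\equiv w-\widehat w\pmod{(t,w)^2}.\]
At the origin, $G$ vanishes and $\partial G/\partial w$ is the identity matrix.
The formal implicit function theorem provides $\widetilde w$, with entries in
$(t)A'\ps t$, such that $G(t,\widetilde w)=0$. Hence $F(t,\widetilde w)=0$. By
\ref{algebra}(2), there is a non-empty open subset $U_\p$ of $\spec B/\p$ such
that $F_s$ has a solution whenever $\ker s\in U_\p$.

For any other prime $\p$, choose a non-empty open subset $U_\p$ of $\spec B/\p$
that misses some $C_N$. Finitely many $U_\p$ cover $\spec B$, and the $C_N$
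decrease. So for large $N$, the set $C_N$ is covered by sets $U_\p$ of the first
kind.
\end{proof}

We go back to the setting of \ref{setting} for the rest of this section.

\begin{lemm}\label{exact}
A bounded exact sequence of finite $W$-modules remains exact for almost all $s$.
If $M$ is a finite $W$-module, then $\dim M_s=\dim M$ for almost all $s$; in
particular $M_s\neq0$ if $M\neq0$.
\end{lemm}

\begin{proof}
Let $I$ be a proper ideal and let $d=\dim W/I$. We have
$(t)^j\subset I+(g_1,\dots,g_d)$ for some $j$ and some $g_i\in(t)$. This inclusion
specializes, so $\mathrm{grade}\,I_s\geq n-d=\mathrm{grade}\,I$ for almost all
$s$. The unit ideal specializes to the unit ideal.

By the Buchsbaum--Eisenbud criterion \cite[Thm.~1.4.13]{bh}, a complex
$0\to F_l\to\dots\to F_0$ of finite free modules is acyclic if and only if, for
each $i\geq1$, the minors of size $\sum_{j\geq i}(-1)^{j-i}\mathrm{rk}\,F_j$ of
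its $i$-th differential generate an ideal of grade $\geq i$. A finite free
resolution of $M$ therefore specializes to a resolution of $M_s$ for almost all
$s$. A short exact sequence of modules is resolved by a termwise split exact
sequence of finite free resolutions, so it remains exact. This gives the first
assertion.

It follows that $\mathrm{Ext}^i(M,W)_s=\mathrm{Ext}^i(M_s,\Omega\ps t)$ for almost
all $s$. A non-zero module surjects onto $W/(t)$, hence remains non-zero. Finally,
for $M\neq0$, the integer $n-\dim M$ is the least $i$ such that
$\mathrm{Ext}^i(M,W)\neq0$, and likewise for $M_s$.
\end{proof}

\begin{prop}\label{prime}
If $\p$ is a prime ideal of $W$, then $\p_s$ is prime for almost all $s$.
\end{prop}

\begin{proof}
Set $R=W/\p$, $K=\Frac R$, $d=\dim R$ and $D=W_d$. After a general $L$-linear
change of variables, $t_1,\dots,t_d$ is a system of parameters of $R$. By
Lemma~\ref{W}(1), $R$ is generated over $D$ by the monomials of degree $<j$, for
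some $j$. The map $D\to R$ is injective for dimension reasons.

We may moreover assume that $K$ is separable over $\Frac D$. Indeed, in
characteristic $p$ the field $\Frac D$ has degree $p^d$ over its subfield of
$p$-th powers, by Lemma~\ref{W}(2). The same then holds for its finite extension
$K$. So the space of absolute differentials of $K$ has dimension $d$, and by the
same lemma it is spanned by $\mathrm dt_1,\dots,\mathrm dt_n$. For a general
choice of variables, $\mathrm dt_1,\dots,\mathrm dt_d$ is a basis, whence
separability.

Let $z\in R$ be a primitive element, and let $\Phi\in D[Z]$ be its monic minimal
polynomial. Choose $h\neq0$ in $D$ such that $hR\subset D[z]$. By
\ref{algebra}(1), $\Phi$ is not a product of two monic polynomials of positive
degrees over $\widehat D$. For each choice of degrees, such a factorization is a
formal system over $L$. By Theorem~\ref{approx} with $B=L$, it has no solution
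modulo some power of $(t_1,\dots,t_d)$. By the Nullstellensatz this is expressed
by a polynomial identity over $L$, which specializes. So for almost all $s$ the
polynomial $\Phi_s$ is irreducible, and
\[Q=\Omega\ps{t_1,\dots,t_d}[Z]/(\Phi_s)\]
is a domain of dimension $d$.

The relations $\Phi(z)=0$, $(t)^jR\subset(t_1,\dots,t_d)R$ and
$ht^\alpha\in D[z]$ for $|\alpha|<j$ specialize too. We thus get, for almost all
$s$, a finite homomorphism $Q\to R_s$ whose image contains $h_sR_s$. By
Lemma~\ref{exact} we may assume that $\dim R_s=d$, so that this map is injective,
and that $h_s$ is not a zero divisor in $R_s$. Then $R_s$ embeds into
$R_s[1/h_s]=Q[1/h_s]$, which is a domain.
\end{proof}

\begin{defi}\label{type}
Let $M$ be a finite module over a noetherian local ring $S$. The \emph{type} of
$M$ is the isomorphism class of the following data: the finite set
$\mathrm{Ass}\,M$; the multiplicity
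$\mu(\p)=\mathrm{length}\,\mathrm H^0_\p(M_\p)$ of each of its elements; and the
integer $\dim S/\sum_{\p\in I}\p$, for each non-empty subset $I$ of
$\mathrm{Ass}\,M$.
\end{defi}

The type determines the inclusions between associated primes, since
$\p\subset\mathfrak q$ if and only if
$\dim S/(\p+\mathfrak q)=\dim S/\mathfrak q$. It thus tells which of them are
embedded.

\begin{prop}\label{spec-type}
If $M$ is a finite $W$-module, then $M_s$ has the same type as $M$ for almost all
$s$.
\end{prop}

\begin{proof}
Number the associated primes $\p_1,\dots,\p_r$ of $M$ so that $\dim W/\p_i$ is
non-decreasing. Then $\p_j\not\subset\p_i$ for $j<i$. Let $M_i$ be the submodule
of elements killed by a power of $\p_1\cdots\p_i$. The quotient $M_i/M_{i-1}$ has
$\p_i$ as its only associated prime, and embeds into its localization at $\p_i$,
which has length $\mu(\p_i)$. Intersecting with composition series of these
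localizations, we get a filtration of $M$. Its quotients are, in this order,
$\mu(\p_1)$ non-zero ideals of $W/\p_1$, then $\mu(\p_2)$ non-zero ideals of
$W/\p_2$, and so on.

By Lemma~\ref{exact} and Proposition~\ref{prime}, the following holds for almost
all $s$. The ideals $\p_{i,s}$ are prime, and all their sums define closed sets of
the same dimensions as before. In particular they are distinct and satisfy the
same inclusions. Moreover $M_s$ has a filtration of the same shape, so its
associated primes are among the $\p_{i,s}$. After localizing at $\p_{i,s}$, the
quotients of index $<i$ vanish, those of index $i$ have length one, and those of
index $>i$ have no $\p_{i,s}$-torsion. Hence $\p_{i,s}$ is associated to $M_s$,
with multiplicity $\mu(\p_i)$.
\end{proof}

\section{Constructible loci}

We now apply the preceding section to the formal germs of the fibers of $\phi$,
and prove Theorems B and C.

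\subsection{Formal germs}
A \emph{geometric point} $\bar y$ of $Y$ is a point $y$ together with an
algebraically closed analytic extension $\Omega$ of $\hr y$. If $x=\phi(y)$, it
defines a rational point of $Y_{\bar x}=Y_x\times_{\hr x}\Omega$. As in the
introduction, $R_{\bar y}$ and $M_{\bar y}$ are the completed stalks of
$\Os_{Y_{\bar x}}$ and $\E_{Y_{\bar x}}$ at that point. They do not change if $Y$
is replaced with an analytic domain containing $y$.

The ring $\Os_{Y_{\bar x},\bar y}$ is excellent and henselian
\cite[2.1.3]{duc18}, so its prime ideals remain prime in $R_{\bar y}$. The type of
$M_{\bar y}$ therefore describes the local irreducible and embedded components of
$\E$ on the geometric fiber.

\subsection{Taylor expansion}\label{taylor}
Assume that $Y$ and $X$ are affinoid, and set $B=\Os(Y)$. Embed $Y$ into
$\Delta\times_kX$ as in \ref{affinoid}, and let $b=(b_1,\dots,b_n)$ be the family
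of the images in $B$ of the coordinates of $\Delta$. There is a ring homomorphism
\[\tau\colon\Os(\Delta\times_kX)\to B\ps t,\qquad g\mapsto g(b+t).\]
The coefficient of $t^\alpha$ in $\tau(g)$ is the image in $B$ of the $\alpha$-th
Hasse derivative of $g$. Let $\mathbf R$ and $\mathbf M$ be obtained from $B$ and
$\E(Y)$ by base change along $\tau$. Then $\mathbf R=B\ps t/(f)$, where $f$ is the
image under $\tau$ of a system of equations of $Y$. The members of $f$ have no
constant term.

For a homomorphism $s$ from $B$ to a field $K$, we write $\mathbf R_s$ and
$\mathbf M_s$ for the base changes to $K\ps t$. Let $s\colon B\to\Omega$ be the
evaluation at $\bar y$. The composite map $\Os(\Delta\times_kX)\to\Omega\ps t$ is
then the natural map to the completed local ring of $\Delta_\Omega$ at $\bar y$.
Hence
\[R_{\bar y}=\mathbf R_s\quad\text{and}\quad M_{\bar y}=\mathbf M_s.\]

\begin{theo}\label{components}
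The type of $M_{\bar y}$ only depends on $y$, and takes finitely many values if
$Y$ is quasi-compact. The set of points at which it belongs to a given set of
types is locally constructible.
\end{theo}

\begin{proof}
We may use the setting of \ref{taylor}. Let $\p$ be a prime of $B$, set $A=B/\p$,
and let $L$ be an algebraic closure of $\Frac A$. We apply
Proposition~\ref{spec-type} to $\mathbf M\otimes_{B\ps t}W$. By \ref{algebra}(2),
there is a non-empty open subset $U_\p$ of $\spec A$ such that all the modules
$\mathbf M_s$, for $s\colon B\to\Omega$ with $\Omega$ algebraically closed and
$\ker s\in U_\p$, have the same type. Finitely many of the constructible sets
$U_\p$ cover $\spec B$, and the theorem follows.
\end{proof}

For instance, the number of geometric branches of the fiber at $y$ is a locally
constructible function, and the locus where the fibers are geometrically unibranch
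is locally constructible.

\begin{theo}\label{iso}
Let $Y\to X$ and $Y'\to X'$ be morphisms of $k$-analytic spaces. We write
$(\bar y,\bar y')$ for a geometric point of $Y\times_kY'$ with values in $\Omega$.
All isomorphisms below are isomorphisms of $\Omega$-algebras.
\begin{enumerate}
\item The condition $R_{\bar y}\simeq R_{\bar y'}$ only depends on the underlying
point of $Y\times_kY'$, and defines a locally constructible subset.
\item If $Y$ and $Y'$ are quasi-compact, there is an integer $N$ such that
$R_{\bar y}/\m^N\simeq R_{\bar y'}/\m^N$ implies $R_{\bar y}\simeq R_{\bar y'}$
for all $(\bar y,\bar y')$.
\item Let $f'$ be a finite family in $(t)k\ps t$. The set $E$ of points $y$ such
that $R_{\bar y}\simeq\Omega\ps t/(f')$ is the intersection of a Zariski-open and
a Zariski-closed subset of $Y$.
\end{enumerate}
\end{theo}

\begin{proof}
Assume first that all spaces are affinoid. By adding variables and equations, we
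may present both germs with the same variables $t$, by families $f$ and $f'$. Their
coefficients lie in a noetherian ring: $\Os(Y\times_kY')$ for (1) and (2), and
$B=\Os(Y)$ for (3). Consider the equations
\[f(w)=U\cdot f'(t),\qquad t=V\cdot w+V'\cdot f'(t),\]
whose unknowns are a vector $w$ without constant term and matrices $U,V,V'$. They
say that $t\mapsto w$ defines a surjection from the first germ onto the second.
Let $F$ be the formal system made of these equations and of those obtained by
exchanging $f$ and $f'$, with new unknowns.

A surjective endomorphism of a noetherian ring is bijective. So $F_s$ has a
solution if and only if the two germs are isomorphic. An isomorphism modulo $\m^N$
gives a solution modulo $(t)^N$. Theorem~\ref{approx} thus yields (1) and (2) in
the affinoid case, hence in general.

In case (3), the same theorem shows that $E$ is the pre-image of a subset $E_0$ of
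$\spec B$. For a suitable $N$, this subset is the locus where the geometric fibers
of the finite $B$-algebra $\mathbf R/(t)^N$ are isomorphic to base changes of
$\Lambda=k\ps t/((f')+(t)^N)$. Let $\ell=\dim_k\Lambda$, and let $S$ be the
reduced locally closed subscheme of $\spec B$ on which $\mathbf R/(t)^N$ has fiber
rank $\ell$. This algebra is locally free over $S$. Locally on $S$, a basis gives
a morphism to the $k$-scheme of algebra structures on $k^\ell$, and $E_0$ is the
pre-image of the $\mathrm{GL}_\ell$-orbit of $\Lambda$. Orbits are locally closed,
hence so is $E_0$.

Let now $Y$ be arbitrary. The closure $\overline E$ is Zariski-closed, and its
formation is compatible with affinoid G-coverings \cite[Cor.~10.1.11]{duc18}. By
the affinoid case, $\overline E\setminus E$ is G-locally Zariski-closed, hence
Zariski-closed.
\end{proof}

\section{Rational singularities}

In this last section, $k$ has characteristic zero. We specialize a resolution of
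the generic germ to get constructibility, and then check stability under
generization.

\subsection{Reminders}\label{rat}
An excellent local $\mathbf Q$-algebra $R$ has \emph{rational singularities} if it
is normal and if $\mathrm H^q(Z,\Os_Z)=0$ for all $q>0$, where $Z\to\spec R$ is a
projective resolution. Such a resolution exists \cite{hir}, and its choice is
irrelevant \cite{cr}. The property is stable under localization. By flat base
change, it ascends and descends along regular local homomorphisms. Finally, if
$\pi\in\m$ is not a zero divisor and $R/\pi R$ has rational singularities, then so
has $R$ (\cite[Prop.~4.17]{mur}, which rests on \cite{mur2}).

We say that $Y$ has \emph{fiberwise a rational singularity} at $y$ if the local
ring at $y$ of a good analytic domain of $Y_{\phi(y)}$ has rational singularities.
The map from this ring to $R_{\bar y}$ is regular
\cite[2.1.3, Thm.~2.6.5]{duc18}, so the condition can be tested on $R_{\bar y}$.

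For every extension $K\subset K'$ of fields of characteristic zero, the map
$K\ps t\to K'\ps t$ is formally smooth, hence regular \cite{and}. In the setting
of \ref{taylor}, whether $\mathbf R_s$ is normal, or has rational singularities,
thus only depends on $\ker s$.

\begin{lemm}\label{proj}
In the setting of \textup{\ref{setting}}, let $Z$ be a closed subscheme of
$\mathbf P^m_W$. For almost all $s$, the following hold.
\begin{enumerate}
\item $\mathrm H^q(Z_s,\Os_{Z_s})\simeq\mathrm H^q(Z,\Os_Z)_s$ for every $q$.
\item If $Z$ is regular, so is $Z_s$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $u=(u_0,\dots,u_m)$ be the homogeneous coordinates. The part of positive
degree of the homogeneous coordinate ring of $Z$ has a finite graded free
resolution $F_\bullet$ over $W[u]$, with all generators in positive degrees. The
map $W[u]\to W_{n+m+1}$ is flat, because it induces an isomorphism on completions
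at $(t,u)$. By Lemma~\ref{exact} for $W_{n+m+1}$, the complex $F_{\bullet,s}$
becomes acyclic over $\Omega\ps{t,u}$ for almost all $s$. Its homology modules are
finite and graded, so it is already acyclic over $\Omega\ps t[u]$.

We thus have compatible resolutions of $\Os_Z$ and $\Os_{Z_s}$ by sums of sheaves
$\Os(-j)$ with $j>0$. These sheaves only have cohomology in degree $m$, where it
is finite free and commutes with base change. Hence the cohomology of $\Os_Z$ is
computed by a bounded complex of finite free $W$-modules, whose specialization
computes that of $\Os_{Z_s}$. Lemma~\ref{exact} gives (1).

Assume that $Z$ is regular. A closed point of $\mathbf P^m_W$ is an $L$-point of
the special fiber. The $t_i$ and translates of affine coordinates form a regular
system of parameters at it. So $\mathbf P^m_W$ is covered by finitely many
principal open subsets of the standard charts, on each of which $Z$ is either
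empty or defined by $r$ equations whose Jacobian matrix has an invertible
$r\times r$ minor. Here derivatives are taken with respect to $t$ and the affine
coordinates. These data descend to some $A'\ps t$, and specialization commutes
with the derivatives. So $Z_s$ has the same description. It is then regular at its
closed points, hence regular.
\end{proof}

\begin{theo}\label{rational}
The set of points at which $Y$ has fiberwise a rational singularity is locally
constructible. Its intersection with the $X$-flat locus of $Y$ is Zariski-open.
\end{theo}

\begin{proof}
We may use the setting of \ref{taylor}. By \ref{rat} and \ref{facts}, the loci of
fiberwise rationality, of fiberwise normality and of flatness are the pre-images
of subsets $E$, $\Theta$ and $U$ of $\spec B$. The set $\Theta$ is constructible
and contains $E$, and $U$ is open.

\emph{Constructibility.} By \ref{algebra}(3), it suffices to find, for every prime
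$\p$, a non-empty open subset of $\spec B/\p$ that is contained in $E$ or disjoint
from it. This is clear if $\p\notin\Theta$. Otherwise, apply \ref{setting} to
$A=B/\p$ and to an algebraic closure $L$ of its fraction field. The ring
$R=\mathbf R\otimes_{B\ps t}W$ is excellent, and it is normal because its
completion is. Let $Z\to\spec R$ be a projective resolution. It is an isomorphism
over $R[1/h]$ for some $h\neq0$, and $\mathrm H^0(Z,\Os_Z)=R$.

By Lemmas \ref{exact} and \ref{proj}, the following holds for almost all $s$. The
scheme $Z_s$ is regular, and the $R_s$-algebra $\mathrm H^0(Z_s,\Os_{Z_s})$ is
free of rank one, hence equal to $R_s$. So $Z_s$ is integral and $R_s$ is normal.
The element $h_s$ is non-zero, and $Z_s\to\spec R_s$ is an isomorphism over
$R_s[1/h_s]$; it is thus a resolution. Finally $\mathrm H^q(Z_s,\Os_{Z_s})$
vanishes if and only if $\mathrm H^q(Z,\Os_Z)$ does. Therefore $R_s$ has rational
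singularities if and only if $R$ has, and we conclude by \ref{algebra}(2).

\emph{Openness.} It remains to show that $E\cap U$ is stable under generization.
Let $\p\in E\cap U$ and let $\mathfrak q\subsetneq\p$ be a prime. By completing a
discrete valuation ring that dominates $(B/\mathfrak q)_\p$, we get a homomorphism
$B\to V=K\ps\pi$ under which the closed point lies over $\p$ and the generic point
lies over $\mathfrak q$. Set $R_V=\mathbf R\otimes_{B\ps t}V\ps t$.

Choose an exact sequence $F_2\to F_1\to F_0\to B\to0$ of
$\Os(\Delta\times_kX)$-modules, with the $F_i$ finite and free. Let $\bar y$ be a
geometric point over $\p$. By \ref{facts}(3), the sequence is fiberwise exact at
$y$, so its base change to $\Omega\ps t$ through $\tau$ is exact. By faithful
flatness, so are its base changes to $\kappa(\p)\ps t$ and to $K\ps t$. Let
$G_\bullet$ be the base change of $F_2\to F_1\to F_0$ to $V\ps t$. We have just
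seen that $\mathrm H_1(G_\bullet/\pi G_\bullet)=0$. By the long exact sequence,
$\pi$ is not a zero divisor in $\mathrm H_0(G_\bullet)=R_V$.

Since $\p\in E$, the ring $R_V/\pi R_V$ has rational singularities. By \ref{rat},
so has $R_V$, and so has the completion of its localization at the prime $(t)$.
This last ring is $\mathbf R_s$ for the map $s\colon B\to\Frac V$, whose kernel is
$\mathfrak q$. Hence $\mathfrak q\in E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{and} M.~Andr\'e, \emph{Localisation de la lissit\'e formelle},
Manuscripta Math. 13 (1974).
\bibitem{am} M.~Atiyah and I.~Macdonald, \emph{Introduction to commutative
algebra}, Addison-Wesley, 1969.
\bibitem{ban} C.~B\u{a}nic\u{a}, \emph{Le lieu r\'eduit et le lieu normal d'un
morphisme}, in Lecture Notes in Math. 743, Springer, 1979.
\bibitem{bcr} A.~Belotto da Silva, O.~Curmi and G.~Rond, \emph{On the Nash points
of subanalytic sets}, arXiv:2303.07699.
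\bibitem{bf} J.~Bingener and H.~Flenner, \emph{On the fibers of analytic
mappings}, in Complex analysis and geometry, Plenum, 1993.
\bibitem{bh} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge Univ. Press, 1998.
\bibitem{cr} A.~Chatzistamatiou and K.~R\"ulling, \emph{Vanishing of the higher
direct images of the structure sheaf}, Compos. Math. 151 (2015).
\bibitem{ch} C.~Chiu and H.~Hauser, \emph{Isosingular loci of algebraic
varieties}, arXiv:2107.12961.
\bibitem{dl} J.~Denef and L.~Lipshitz, \emph{Ultraproducts and approximation in
local rings II}, Math. Ann. 253 (1980).
\bibitem{duc07} A.~Ducros, \emph{Variation de la dimension relative en
g\'eom\'etrie analytique $p$-adique}, Compos. Math. 143 (2007), 1511--1532.
\bibitem{duc18} A.~Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque 400
(2018), arXiv:1107.4259.
\bibitem{duc21} A.~Ducros, \emph{D\'evisser, d\'ecouper, \'eclater et aplatir les
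espaces de Berkovich}, Compos. Math. 157 (2021), 236--302.
\bibitem{elk} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations},
Invent. Math. 47 (1978).
\bibitem{eph} R.~Ephraim, \emph{Isosingular loci and the Cartesian product
structure of complex analytic singularities}, Trans. Amer. Math. Soc. 241 (1978).
\bibitem{gp} G.-M.~Greuel and G.~Pfister, \emph{Semicontinuity of singularity
invariants in families of formal power series}, arXiv:1912.05263.
\bibitem{ega} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 24 (1965) and 28 (1966).
\bibitem{hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero}, Ann. of Math. 79 (1964).
\bibitem{kie67} R.~Kiehl, \emph{Note zu der Arbeit von J.~Frisch}, Invent. Math. 4
(1967).
\bibitem{kie68} R.~Kiehl, \emph{Analytische Familien affinoider Algebren}, S.-B.
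Heidelberger Akad. Wiss. (1968).
\bibitem{kunz} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J.
Math. 98 (1976).
\bibitem{mat} H.~Matsumura, \emph{Commutative algebra}, second edition,
Benjamin/Cummings, 1980.
\bibitem{mur} T.~Murayama, \emph{A uniform treatment of Grothendieck's
localization problem}, Compos. Math. 158 (2022), arXiv:2004.06737.
\bibitem{mur2} T.~Murayama, \emph{Relative vanishing theorems for
$\mathbf Q$-schemes}, arXiv:2101.10397.
\bibitem{pop} D.~Popescu, \emph{General N\'eron desingularization and
approximation}, Nagoya Math. J. 104 (1986).
\bibitem{sch} G.~Scheja, \emph{Fortsetzungss\"atze der komplex-analytischen
Cohomologie und ihre algebraische Charakterisierung}, Math. Ann. 157 (1964).
\end{thebibliography}

\end{document}
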